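\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\newcommand{\B}{{\mathbb B}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\of}{\subseteq}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\lt}{{<}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\begin{abstract}
Suppose that a Woodin cardinal $\delta$ lies above a supercompact cardinal $\kappa$. We prove that every $\kappa$-complete elementary embedding of the universe agrees, up to any rank that it keeps below $\delta$, with a well-founded Boolean ultrapower $j:V\to M\of M[G]$ by an ultrafilter on the stationary tower, and that $M[G]$ can be taken to be closed under $\lt\delta$-sequences. The closure of a Boolean extension can therefore pass far beyond the bound set by the Kunen inconsistency. We deduce that, relative to an almost huge cardinal, Kelley--Morse set theory with choice is consistent with a nontrivial elementary embedding $j:V\to M$ such that every set is set-generic over $M$.
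\end{abstract}

\title{Boolean ultrapowers beyond the Kunen inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\tiny\tableofcontents
\end{quote}

A well-founded Boolean ultrapower is an elementary embedding $j:V\to M$ that comes with an $M$-generic filter $G$ lying in $V$, so that $M\of M[G]\of V$. Hamkins and Seabold \cite{HS} developed the theory of these maps and asked which large cardinal embeddings arise in this way, and what their generic objects might be. Bukovsk\'y \cite{Buk} had shown that the $\omega$-iterate of a normal measure is an example, and Fuchs and Hamkins \cite{FH} found further iterations that are. In related work, Eskew and Friedman \cite{EF} used a Prikry generic to restore closure to an iterated supercompactness ultrapower, and Ben Shalom \cite{BS} and Gitik and Keshet \cite{GK} built Cohen generics over extender ultrapowers. In each case the forcing is tailored to the embedding.

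We shall prove that a single Boolean algebra serves for a very wide class of embeddings at once. Suppose that $\kappa$ is supercompact and $\delta>\kappa$ is Woodin. Then every $\kappa$-complete embedding $h$ agrees on $V_\theta$, whenever $h(\theta)<\delta$, with the Boolean ultrapower by an ultrafilter on the stationary tower at $\delta$. This covers all embeddings with critical point at least $\kappa$ and $\lt\kappa$-closed target, as well as countable iterations and $I_2$ extenders. The generic object is the factor map into a supercompactness embedding, and the extension $M[G]$ is closed under $\lt\delta$-sequences, however weak $h$ may be. The question of Hamkins and Seabold thus has a universal local answer. We also show that ``agrees on $V_\theta$'' cannot be improved to ``is equal to.''

The closure has an unexpected consequence. Kunen \cite{Kun} proved that the target of a nontrivial embedding is never closed under $\lambda$-sequences, where $\lambda$ is the supremum of the critical sequence. Woodin proved that the target is never a set-forcing ground of $V$, and neither can it be HOD, over which every set of ordinals is generic (see \cite{HKP} for both). One might suspect that the inconsistency persists whenever enough of $V$ is generic over the target. It does not. A forcing extension of the target can be closed far beyond $\lambda$, and it is consistent that {\it every} set is generic over the target.

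Two earlier ideas lie close to ours. Woodin's genericity iterations (see \cite{Far}) make a given set generic over an iterate of a sufficiently iterable model, and would suggest results of this kind if one assumed that $V$ itself is iterable. We assume no iterability. We use instead the technique of end-extending a structure so as to catch dense sets, due to Foreman, Magidor and Shelah \cite{FMS} and to Woodin (see \cite{Lar}). Poveda \cite{Pov} recently added by forcing a structure that is self-generic for the tower, and recovered an initial segment of the ambient universe in the generic extension of its collapse. Our structure is built without forcing, inside a supercompact ultrapower, so that $V$ embeds into its collapse.

The background is reviewed in \S\ref{S.Hulls} and \S\ref{S.Tower}. We construct the self-generic hull in \S\ref{S.SelfGeneric} and turn it into a Boolean ultrapower in \S\ref{S.TowerUltrapowers}. The realization theorem appears in \S\ref{S.Realization}, and the results on the Kunen inconsistency in \S\ref{S.Kunen}. In \S\ref{S.Limits} we show that several features of these theorems cannot be improved.

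\section{Boolean ultrapowers and hulls}\label{S.Hulls}

An {\it embedding} will mean an elementary embedding of $V$ into a transitive class. Assertions about classes may be read in G\"odel--Bernays set theory or as schemes in ZFC. An embedding $k:V\to N$ is {\it $\lt\delta$-closed} if $N$ contains all sequences of its elements of length less than $\delta$. An embedding $h$ is a {\it factor} of $k$ if $k=\ell\circ h$ for some elementary $\ell$. All our ultrafilters belong to $V$, and we identify well-founded structures with their transitive collapses. We need two facts about Boolean ultrapowers.

\begin{theorem}[Hamkins and Seabold {\cite[theorems 38 and 28]{HS}}]\label{T.HS}
Let $\B$ be a complete Boolean algebra and $j:V\to M$ an embedding.
\begin{enumerate}
\item Suppose that a filter $G\of j(\B)$ meets $j(A)$, in an element $b_A$, for every maximal antichain $A\of\B$, and that each element of $M$ is $j(f)(b_A)$ for some such $A$ and some $f:A\to V$. Then $j$ is the Boolean ultrapower by $U=j^{-1}G$, and $M[G]$ is the Boolean extension $V^\B/U$.
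\item If $j$ is a Boolean ultrapower with Boolean extension $M[G]$, then $M[G]$ is closed under $\gamma$-sequences exactly when $j\image\gamma\in M[G]$.
\end{enumerate}
\end{theorem}

Given $k:V\to N$ and a set $S\of N$, let $\Hull(S)$ be the class of all values $k(f)(\vec s)$, where $f$ is a function in $V$ and $\vec s\in S^{\lt\omega}$. This is the least elementary substructure of $N$ including $\ran(k)\cup S$. If $H\prec N$ includes $\ran(k)$ and $\pi$ is its Mostowski collapse, then $\pi\circ k$ is the factor of $k$ {\it induced} by $H$. When $H=\Hull(S)$, we also say that it is induced by $S$.

\begin{lemma}\label{L.Hull}
Suppose that $k:V\to N$ is an embedding, $\alpha$ is infinite and $S\of k(V_\alpha)$.
\begin{enumerate}
\item If $B$ is nonempty, then $\Hull(S)\cap k(B)=\set{k(f)(\vec s)\mid f:V_\alpha^{\lt\omega}\to B,\ \vec s\in S^{\lt\omega}}$.
\item If $\nu>|V_\alpha|$ is regular, then $k\image\nu$ is cofinal in $\Hull(S)\cap k(\nu)$.
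\item If two elementary substructures of $N$ including $\ran(k)$ have the same intersection with $k(V_\theta)$, then the factors that they induce agree on $V_{\theta+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), adjust the domain of $f$ and replace its values outside $B$ with a fixed element of $B$. Statement (2) follows, as every function from $V_\alpha^{\lt\omega}$ to $\nu$ is bounded. For (3), since $k(V_\theta)$ is transitive, the collapse $\pi$ of $H$ restricts to the collapse of $H\cap k(V_\theta)$, and the induced factor takes each $A\of V_\theta$ to $\pi\image(H\cap k(A))$.
\end{proof}

\section{A short review of the stationary tower}\label{S.Tower}

A set $a\of P(V_\alpha)$ is {\it stationary} if every function $g:V_\alpha^{\lt\omega}\to V_\alpha$ has a closure point in $a$. For inaccessible $\delta$, the {\it stationary tower} $\P_\delta$ consists of the pairs $p=\seq{\alpha_p,a_p}$ such that $\omega\leq\alpha_p<\delta$ and $a_p\of P(V_{\alpha_p})$ is stationary. A set or class $Y$ {\it obeys} $p$ if $Y\cap V_{\alpha_p}\in a_p$. We put $q\leq p$ if $\alpha_q\geq\alpha_p$ and every element of $a_q$ obeys $p$. This order is forcing equivalent to Woodin's $\P_{<\delta}$, and we write $\B_\delta$ for its Boolean completion. The following properties are standard \cite[\S2.1]{Lar}.
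\begin{itemize}
\item {\it Lifting.} Any structure in a countable language whose domain includes $V_{\alpha_p}$ has an elementary substructure obeying $p$. In particular, for $\beta\geq\alpha_p$ the subsets of $V_\beta$ obeying $p$ form a stationary set.
\item {\it Normality.} The nonstationary sets form an ideal, and if $u(Z)\in Z$ for all $Z$ in a stationary set $a$, then $u$ is constant on a stationary subset of $a$.
\end{itemize}

Suppose that $G$ is generic over a model $M$ for its tower $\P_\eta^M$. The {\it generic ultrapower} $\Ult(M,G)$ is built from the functions $f\in M$ with domain $P(V_\alpha)^M$, for $\omega\leq\alpha<\eta$. Each such function is identified with its lifts $Z\mapsto f(Z\cap V_\alpha)$ to higher levels. Two functions with domain $P(V_\alpha)^M$ are related by $=$ or $\in$ when the set $a$ on which their values are so related has $\seq{\alpha,a}\in G$. The constant functions give the elementary {\it generic embedding} $e:M\to\Ult(M,G)$.

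\begin{theorem}[Woodin, see {\cite[\S2.5]{Lar}}]\label{T.Woodin}
If $\eta$ is Woodin in $M$, then $\Ult(M,G)$ is well-founded and contains every $\lt\eta$-sequence of its elements that lies in $M[G]$.
\end{theorem}

We shall also need the combinatorial lemma behind this theorem. As we use it in a slightly nonstandard form, we include Woodin's proof.

\begin{definition}\rm
Suppose that $\gamma$ is inaccessible, $D\of\P_\gamma$ and $X\of V_{\gamma+1}$. A {\it $D$-extension} of $X$ is a set $W\of V_\gamma$ of size less than $\gamma$ such that
\begin{enumerate}
\item $X\cap V_\gamma\of W$, and $W$ is closed under every function $f:V_\gamma^{\lt\omega}\to V_\gamma$ in $X$;
\item $W\cap V_\alpha\of X$ for every ordinal $\alpha\in X\cap\gamma$; and
\item $W$ obeys some condition in $D\cap W$.
\end{enumerate}
The set $D$ is {\it semiproper at $\gamma$} if those $X\of V_{\gamma+1}$ of size less than $\gamma$ that have no $D$-extension form a nonstationary subset of $P(V_{\gamma+1})$.
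\end{definition}

\begin{lemma}[Woodin]\label{L.Semiproper}
If $\delta$ is Woodin and $D\of\P_\delta$ is dense, then $D\cap V_\gamma$ is semiproper at $\gamma$ for unboundedly many inaccessible $\gamma<\delta$.
\end{lemma}

\begin{proof}
Since $\delta$ is Woodin, unboundedly many $\gamma<\delta$ are $\lt\delta$-strong for $D$ \cite[theorem 26.14]{Kan}. Fix one, and suppose that the set $a$ of counterexamples to semiproperness at $\gamma$ is stationary. Choose $p\in D$ below $\seq{\gamma+1,a}$, and $\beta<\delta$ with $p\in V_\beta$. There is an embedding $i:V\to Q$ with critical point $\gamma$ such that $i(\gamma)>\beta$, $V_\beta\of Q$ and $i(D)\cap V_\beta=D\cap V_\beta$. By lifting, for a large limit ordinal $\chi$ there is $Z\prec V_\chi$ that obeys $p$ and has $p$ and $i\restrict V_{\gamma+1}$ as elements. The set $X=Z\cap V_{\gamma+1}$ belongs to $a$. In particular $|X|<\gamma$, so $i(X)=i\image X\of Z$.

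Let $W$ be the closure of $(Z\cap V_{\alpha_p})\cup\{p\}$ under the functions from $i(V_\gamma^{\lt\omega})$ to $i(V_\gamma)$ that belong to $i(X)$. Since $Z\cap V_{\alpha_p}\in V_\beta$, the set $W$ is in $Q$, and it has size less than $i(\gamma)$ there. Also $W\of Z$, and so $W\cap V_{\alpha_p}=Z\cap V_{\alpha_p}$. Thus $W$ obeys $p\in i(D\cap V_\gamma)$, and
$$W\cap V_\gamma=X\cap V_\gamma=i(X)\cap i(V_\gamma).$$
The ordinals of $i(X)\cap i(\gamma)$ are below $\gamma$, so it follows that $W$ is an $i(D\cap V_\gamma)$-extension of $i(X)$ in $Q$. By elementarity, $X$ has a $(D\cap V_\gamma)$-extension, contrary to $X\in a$.
\end{proof}

\section{Building a self-generic hull}\label{S.SelfGeneric}

From the point of view of the target of a highly closed embedding $k$, a hull is small, even though it includes a copy of the whole universe. So we may end-extend it to catch the image of one dense set after another, without disturbing its lower part.

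\begin{lemma}\label{L.SelfGeneric}
Suppose that $\delta$ is Woodin, $k:V\to N$ is $\lt\delta$-closed, and $\theta<\delta$ has $k(\theta)\geq\delta$. Let $S\of k(V_\theta)$ have size less than $\delta$. Then there is $Y\prec N$, including $\ran(k)$, with the following properties.
\begin{enumerate}
\item $Y\cap k(V_\theta)=\Hull(S)\cap k(V_\theta)$.
\item $k\image\delta$ is cofinal in $Y\cap k(\delta)$, and $Y\cap V_\alpha\in N$ for every $\alpha\in Y\cap k(\delta)$.
\item For every dense $D\of\P_\delta$, the class $Y$ obeys some condition in $Y\cap k(D)$.
\item $\sup(Y\cap k(\nu))=\sup k\image\nu$ for every successor cardinal $\nu$ with $|V_\theta|<\nu<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $\seq{\gamma,D}$ such that $\theta<\gamma<\delta$ and $D\of\P_\gamma$ is semiproper at $\gamma$. Each $\gamma$ occurs in fewer than $\delta$ pairs, and unboundedly many $\gamma$ occur, by lemma \ref{L.Semiproper}. So we may list the pairs as $\seq{\gamma_\xi,D_\xi}$, for $\xi<\delta$, with the $\gamma_\xi$ nondecreasing. We shall define an increasing sequence of sets $S_\xi\in N$, such that $S_\xi\of k(V_{\gamma_\xi})$ and $|S_\xi|^N<k(\gamma_\xi)$. Write $H_\xi=\Hull(S_\xi)$.

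Begin with $S_0=S$, and take unions at limit stages. These sets are as required, because $N$ is closed under $\lt\delta$-sequences and $k(\gamma_\xi)$ is an $N$-regular cardinal above $k(\theta)\geq\delta$.

Given $S_\xi$, let $\gamma=\gamma_\xi$ and $X=H_\xi\cap k(V_{\gamma+1})$. By lemma \ref{L.Hull}, the set $X$ is obtained by applying the functions in $k\image\mathcal F$ to finite sequences from $S_\xi$, where $\mathcal F$ is the set of functions from $V_\gamma^{\lt\omega}$ to $V_{\gamma+1}$. Since $|\mathcal F|<\delta$, it follows that $X\in N$ and $|X|^N<k(\gamma)$. If $g$ is a function witnessing the semiproperness of $D_\xi$, then $X$ is closed under $k(g)$. Therefore $X$ has a $k(D_\xi)$-extension in $N$, and we let $S_{\xi+1}$ be one. It includes $X\cap k(V_\gamma)$, and hence $S_\xi$. Every function $f:V_\gamma^{\lt\omega}\to V_\gamma$ belongs to $V_{\gamma+1}$ and so has $k(f)\in X$. Thus $S_{\xi+1}$ is closed under all such $k(f)$, and lemma \ref{L.Hull} gives
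$$H_{\xi+1}\cap k(V_{\gamma_\xi})=S_{\xi+1}.$$
By the second clause in the definition of an extension, $H_{\xi+1}\cap V_\alpha=H_\xi\cap V_\alpha$ for all $\alpha\in H_\xi\cap k(\gamma_\xi)$.

Let $Y=\bigcup_{\xi<\delta}H_\xi$. Since the $\gamma_\xi$ are nondecreasing, an induction on the later stages shows that
\begin{equation}\label{E.Stable}
Y\cap V_\alpha=H_\xi\cap V_\alpha\qquad\text{whenever }\alpha\in H_\xi\cap k(\gamma_\xi).
\end{equation}
This set belongs to $N$, being the intersection of $V_\alpha^N$ with the set $X$ of stage $\xi$.

Statement (1) is the case $\xi=0$ and $\alpha=k(\theta)$. The first part of (2) follows from lemma \ref{L.Hull}(2) applied to each $H_\xi$. It implies that every $\alpha\in Y\cap k(\delta)$ lies in $H_\xi\cap k(\gamma_\xi)$ for large $\xi$, which gives the second part.

For (3), lemma \ref{L.Semiproper} provides $\xi$ with $D_\xi=D\cap V_{\gamma_\xi}$. The set $S_{\xi+1}$, and hence $H_{\xi+1}$, obeys some $p\in S_{\xi+1}\cap k(D)$. Since $\alpha_p\in H_{\xi+1}\cap k(\gamma_{\xi+1})$, equation \eqref{E.Stable} shows that $Y$ obeys $p$ also.

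For (4), let $\xi$ be least with $\gamma_\xi>\nu$, so that $Y\cap k(\nu)=H_\xi\cap k(\nu)$. The earlier $\gamma_\zeta$ are inaccessible and hence strictly below $\nu$. So any finitely many elements of $S_\xi$ lie in some $k(V_\alpha)$ with $|V_\alpha|<\nu$, and lemma \ref{L.Hull}(2) applies.
\end{proof}

\section{Tower ultrapowers}\label{S.TowerUltrapowers}

By a {\it tower ultrapower at $\delta$} we mean a well-founded Boolean ultrapower $j:V\to M\of M[G]$ by an ultrafilter on $\B_\delta$. We call it {\it closed} if $M[G]$ is closed under $\lt\delta$-sequences, in which case $V_\delta\of M[G]$. We identify $G$ with the corresponding generic filter on $j(\P_\delta)$. The next theorem is the central construction of the article.

\begin{theorem}\label{T.Construction}
Suppose that $\delta$ is Woodin and that $k:V\to N$ is a $\lt\delta$-closed embedding with critical point below $\delta$. Let $\theta<\delta$, and let $S\of k(V_\theta)$ have size less than $\delta$. Then there is a set $T\of\bigcup_{\alpha<\delta}k(V_\alpha)$, of size at most $2^\delta$, such that:
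\begin{enumerate}
\item The factor $j:V\to M$ induced by $T$ is a tower ultrapower at $\delta$.
\item This tower ultrapower is closed.
\item $\Hull(T)\cap k(V_\theta)=\Hull(S)\cap k(V_\theta)$.
\item If $N=\Hull(\set{k\image\gamma\mid\gamma<\delta})$, then $\Ult(M,G)=N$ and $k=e\circ j$, where $e$ is the generic embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k\image\delta\of\delta$, then the critical sequence of $k$ would have supremum $\lambda<\delta$, and $k\image\lambda\in N$ would contradict Kunen's theorem. So by increasing $\theta$, which only strengthens (3), we may assume that $k(\theta)\geq\delta$. Fix $Y$ as in lemma \ref{L.SelfGeneric}, and let $F$ be the set of conditions in $Y\cap k(\P_\delta)$ that $Y$ obeys.

Suppose that $\alpha\in Y\cap k(\delta)$ is infinite and that $a\in Y$ is a subset of $P(V_\alpha)^N$ with $Y\cap V_\alpha\in a$. Then $a$ is stationary in $N$, for otherwise $Y$ would contain a function with no closure point in $a$, and $Y\cap V_\alpha$ is closed under that function. Hence $\seq{\alpha,a}\in F$. Given $p,q\in F$, apply this with $\alpha=\max(\alpha_p,\alpha_q)$ to the set of all $Z\in P(V_\alpha)^N$ obeying both. We obtain a common extension of $p$ and $q$ in $F$, which is definable from them in $N$. Since $F$ is also upward closed within $Y$, it is a filter on $Y\cap k(\P_\delta)$.

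For a maximal antichain $A\of\P_\delta$, the conditions below elements of $A$ are dense. By lemma \ref{L.SelfGeneric}(3) and the elementarity of $Y$, the filter $F$ therefore contains an element $p_A$ of $k(A)$, necessarily unique. Let $T$ be the set of all these $p_A$. It has size at most $2^\delta$, and it is included in $\bigcup_{\alpha<\delta}k(V_\alpha)$ by lemma \ref{L.SelfGeneric}(2). Note that $\Hull(T)\of Y$. Let $\ell:M\to N$ be the inverse of the collapse of $\Hull(T)$, so that $k=\ell\circ j$. Put $G=\ell^{-1}F$ and $q_A=\ell^{-1}(p_A)$. Then $G$ is a filter on $j(\P_\delta)$, and for infinite $\alpha<j(\delta)$ and $a\in M$ with $a\of P(V_\alpha)^M$, we have
\begin{equation}\label{E.Generic}
\seq{\alpha,a}\in G\quad\Longleftrightarrow\quad Y\cap V_{\ell(\alpha)}\in\ell(a).
\end{equation}

Let us prove (1). If $B$ is a maximal antichain refining $A$, then $q_A$ is the unique element of $j(A)$ above $q_B$. Finitely many maximal antichains have a common refinement, so every element of $M$ has the form $j(f)(q_A)$ for a single $A$ and some $f:A\to V$. Suppose that $D=j(f)(q_A)$ is an open dense subset of $j(\P_\delta)$. We may assume that every $f(q)$ is open dense in $\P_\delta$. Choose $B$ refining $A$ so that $r\in f(q)$ whenever $r\in B$ lies below $q\in A$. Then $q_B\in D$. So $G$ is $M$-generic, and theorem \ref{T.HS}(1) applies to the filter that it generates in $j(\B_\delta)$.

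The remaining statements all depend on recovering $k\image\nu$ from $Y$, for which we use an argument of Solovay \cite{Sol}. Let $\nu$ be a successor cardinal with $|V_\theta|<\nu<\delta$, and write $Y_\nu=Y\cap k(V_\nu)$, which is an element of $N$. Partition the ordinals of cofinality $\omega$ below $\nu$ into stationary sets $\vec E=\seq{E_\xi\mid\xi<\nu}$. For $Z\of V_\nu$, let
$$u_\nu(Z)=\set{\xi<\nu\mid E_\xi\text{ meets every closed unbounded subset of }\sup(Z\cap\nu)}.$$
We claim that
\begin{equation}\label{E.Solovay}
k(u_\nu)(Y_\nu)=k\image\nu.
\end{equation}
By lemma \ref{L.SelfGeneric}(4), the ordinal $\sigma=\sup(Y_\nu\cap k(\nu))$ is $\sup k\image\nu$. Since $k$ is continuous at ordinals of cofinality $\omega$, the set $k\image\nu\in N$ is $\omega$-closed and unbounded in $\sigma$. If $\eta\in k(u_\nu)(Y_\nu)$, then $k(\vec E)_\eta$ meets the closure of $k\image\nu$ below $\sigma$ at a point of cofinality $\omega$, which must have the form $k(\beta)$. This $\beta$ lies in some $E_\xi$, and $\eta=k(\xi)$ by disjointness. Conversely, if $C\of\sigma$ is closed unbounded, then $\set{\beta<\nu\mid k(\beta)\in C}$ is $\omega$-closed and unbounded in $\nu$, and so meets every $E_\xi$. Thus $C$ meets every $k(E_\xi)$, and the claim is proved.

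For (2), let $\vec a=\seq{a_\xi\mid\xi<\nu}$, where $a_\xi=\set{Z\of V_\nu\mid\xi\in u_\nu(Z)}$. By \eqref{E.Generic} and \eqref{E.Solovay}, for $\xi<j(\nu)$ we have
$$\seq{j(\nu),j(\vec a)_\xi}\in G\quad\Longleftrightarrow\quad\ell(\xi)\in k\image\nu\quad\Longleftrightarrow\quad\xi\in j\image\nu.$$
So $j\image\nu\in M[G]$. As $\nu$ may be arbitrarily large below $\delta$, theorem \ref{T.HS}(2) gives the closure.

For (3), by lemma \ref{L.SelfGeneric}(1) it suffices to show that each $y\in Y\cap k(V_\theta)$ belongs to $\Hull(T)$. Fix a well-order $\lhd$ of $V_\theta$. By lemma \ref{L.Hull}(1), the set $Y\cap k(V_\theta)$ has size less than $\delta$, so $y$ occupies some position $\zeta<\delta$ in this set under $k(\lhd)$. Choose $\nu$ as above with $\nu>\zeta$. For $Z\of V_\nu$, let $u(Z)$ be the element of $Z\cap V_\theta$ whose position under $\lhd$ is the order type of $u_\nu(Z)\cap\zeta$, if there is such an element. Since $k\image\nu\cap k(\zeta)$ has order type $\zeta$, equation \eqref{E.Solovay} gives $k(u)(Y_\nu)=y$.

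By lifting and normality, there is a maximal antichain $A$ of conditions $p$ with $\alpha_p\geq\nu$, such that the map $Z\mapsto u(Z\cap V_\nu)$ is either nowhere defined on $a_p$ or else everywhere defined there with a constant value $f(p)$. Since $Y$ obeys $p_A$ and $k(u)(Y_\nu)$ is defined, the second case holds of $p_A$ in $N$. Therefore $y=k(f)(p_A)\in\Hull(T)$.

For (4), associate to each function $f\in M$ with domain $P(V_\alpha)^M$ the value $\ell(f)(Y\cap V_{\ell(\alpha)})$. A function and its lifts receive the same value. By \eqref{E.Generic}, this defines an $\in$-isomorphism of $\Ult(M,G)$ onto a subclass of $N$, taking $e(x)$ to $\ell(x)$. Under the hypothesis of (4), each element of $N$ has the form $k(g)(k\image\nu)$ for some $\nu$ as above and some $g:P(\nu)\to V$. By \eqref{E.Solovay}, this is the value associated to $j(g\circ u_\nu)$. So the isomorphism is onto $N$, and $e=\ell$.
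\end{proof}

\section{Large cardinal embeddings as tower ultrapowers}\label{S.Realization}

We can now say exactly what the initial segments of closed tower ultrapowers are.

\begin{theorem}\label{T.Exact}
Suppose that $\delta$ is Woodin and that $h$ is an embedding with critical point below $\theta$, where $h(\theta)<\delta$. Then the following are equivalent:
\begin{enumerate}
\item Some closed tower ultrapower at $\delta$ agrees with $h$ on $V_{\theta+1}$.
\item Some factor of a $\lt\delta$-closed embedding agrees with $h$ on $V_{\theta+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j:V\to M\of M[G]$ be a closed tower ultrapower. Every $\lt\delta$-sequence from $\Ult(M,G)$ lies in $M[G]$, and therefore in $\Ult(M,G)$ by theorem \ref{T.Woodin}. So $j$ is a factor of the $\lt\delta$-closed embedding $e\circ j$, and (1) implies (2).

Conversely, suppose that $k=\tau\circ h'$ is $\lt\delta$-closed, where $\tau$ is elementary and $h'$ agrees with $h$ on $V_{\theta+1}$. The critical point of $k$ is below $\theta$. The set $S=\ran(\tau)\cap k(V_\theta)=\tau\image h(V_\theta)$ has size less than $\delta$, and $\Hull(S)\cap k(V_\theta)=S$ because $\Hull(S)\of\ran(\tau)$. Theorem \ref{T.Construction} and lemma \ref{L.Hull}(3) now give (1).
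\end{proof}

Above a supercompact cardinal, the second condition is very easily met. We use the familiar notion of completeness for extenders.

\begin{definition}\rm
A {\it requirement} for an embedding $h:V\to M_0$ is a pair $\seq{\vec s,A}$, where $\vec s$ is a finite sequence from $M_0$ and $\vec s\in h(A)$. A function $t$ {\it solves} it if $t(\vec s)\in A$, where $t$ is applied to each entry. The embedding is {\it $\kappa$-complete} if every set of fewer than $\kappa$ requirements has a common solution.
\end{definition}

\begin{lemma}\label{L.Complete}
An embedding $h:V\to M_0$ with critical point at least $\kappa$ is $\kappa$-complete if it is $\lt\kappa$-closed, and also if $M_0$ is the hull of a countable set.
\end{lemma}

\begin{proof}
Fix a set $C$ of fewer than $\kappa$ requirements, and let $B$ be the set of entries that they mention. Then $h(C)=h\image C$. In the first case, the function $h(s)\mapsto s$, for $s\in B$, belongs to $M_0$ and solves $h(C)$. So $C$ has a solution by elementarity.

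In the second case, let $M_0$ be the hull of the terms of a sequence $\vec c=\seq{c_n\mid n<\omega}$ from $h(V_\alpha)$. Write each $s\in B$ as $h(f_s)(\vec c\restrict n_s)$, where $f_s$ has domain $V_\alpha^{\lt\omega}$. Let $R$ be the tree of those $\vec x\in V_\alpha^{\lt\omega}$ for which $s\mapsto f_s(\vec x\restrict n_s)$ solves each requirement in $C$ whose entries all have $n_s\leq|\vec x|$. Since $|C|<\kappa$, every $\vec c\restrict n$ is in $h(R)$. By the absoluteness of well-foundedness, $h(R)$ has a branch in $M_0$. So $R$ has a branch, which gives a solution of $C$.
\end{proof}

Thus ultrapowers by $\kappa$-complete ultrafilters are $\kappa$-complete. So are the usual embeddings witnessing strongness, supercompactness, almost hugeness and hugeness, provided that the critical point is at least $\kappa$ and the target is $\lt\kappa$-closed. The second case covers countable iterations of a normal measure on a cardinal $\geq\kappa$ and, as we shall see in \S\ref{S.Limits}, the $I_2$ extenders with such a critical point. We come to the realization theorem.

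\begin{theorem}\label{T.Main}
Suppose that $\delta$ is Woodin and that $\kappa<\delta$ is $\delta$-supercompact. Then for every $\kappa$-complete embedding $h$ and every $\theta$ with $h(\theta)<\delta$, there is an ultrafilter on $\B_\delta$ whose Boolean ultrapower $j:V\to M\of M[G]$ is well-founded and satisfies
$$j\restrict V_{\theta+1}=h\restrict V_{\theta+1}\qquad\text{and}\qquad{}^{\lt\delta}M[G]\of M[G].$$
Moreover, there is a single $\lt\delta$-closed embedding $k:V\to N$, independent of $h$ and $\theta$, such that $j$ can always be chosen with $\Ult(M,G)=N$ and $e\circ j=k$.
\end{theorem}

\begin{proof}
Begin with a $\delta$-supercompactness embedding $k$ for $\kappa$, and consider the hull of $\set{k\image\gamma\mid\gamma<\delta}$. It contains each $\gamma<\delta$, as the order type of $k\image\gamma$. It is also closed under $\lt\delta$-sequences. Indeed, such a sequence can be written as $\seq{k(f_i)(k\image\gamma)\mid i<\beta}$ with $\beta\leq\gamma<\delta$, and it is then definable from $\beta$, $k\image\gamma$ and $k(\seq{f_i\mid i<\beta})$. Passing to the induced factor, we may assume that $k:V\to N$ is $\lt\delta$-closed with critical point $\kappa$, that $k(\kappa)\geq\delta$, and that $N$ satisfies the hypothesis of theorem \ref{T.Construction}(4).

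Now fix $h$ and $\theta$, where we may assume that $\theta$ is infinite. Let $C$ be the set of all requirements $\seq{\vec s,A}$ for $h$ such that $A\of V_\theta^n$ for some $n$. Since $h(\theta)<\delta$, we have $|C|<\delta$. So $k\image C$ is a subset of $k(C)$ that lies in $N$ and has size less than $k(\kappa)$ there. Every subset of $C$ of size less than $\kappa$ has a solution, so by elementarity $k\image C$ has a solution $t'$ in $N$. For $s\in h(V_\theta)$, put $t(s)=t'(k(s))$. Considering both $A$ and its complement, we see that
$$\vec s\in h(A)\quad\Longleftrightarrow\quad t(\vec s)\in k(A)$$
for all $A\of V_\theta^n$ and $\vec s\in h(V_\theta)^n$.

In particular, $t$ is an $\in$-isomorphism of $h(V_\theta)$ onto a set $S\of k(V_\theta)$ of size less than $\delta$. Applying the equivalence to the graph of a function $f:V_\theta^n\to V_\theta$, we obtain $k(f)(t(\vec s))=t(h(f)(\vec s))$. Hence $\Hull(S)\cap k(V_\theta)=S$, and the collapse of this set is $t^{-1}$. The factor induced by $S$ therefore takes each $A\of V_\theta$ to $\set{s\mid t(s)\in k(A)}=h(A)$. By lemma \ref{L.Hull}(3), the embedding $j$ given by theorem \ref{T.Construction} is as desired.
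\end{proof}

If $\kappa$ is supercompact and there is a proper class of Woodin cardinals, then the theorem applies to every $\kappa$-complete $h$ and every $\theta$. In that situation no $\kappa$-complete embedding can be distinguished from a Boolean ultrapower by any set-sized part of it.

The last clause of the theorem identifies the generic object: it is the map that carries $M$ the rest of the way to a supercompact ultrapower. This clause also provides a form of comparison. Goldberg's Ultrapower Axiom \cite{Gol} asserts that any two well-founded ultrapowers of $V$ have a common internal ultrapower. We have shown, from large cardinals alone, that any two $\kappa$-complete embeddings can be altered above a prescribed rank so that their targets have a common {\it generic} ultrapower, with commuting maps.

\section{Beyond the Kunen inconsistency}\label{S.Kunen}

The closure in theorem \ref{T.Main} is unrelated to the strength of $h$. Taking $h$ to be as weak as possible has the most striking effect.

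\begin{corollary}\label{C.Kunen}
Suppose that $\delta$ is Woodin and $\kappa<\delta$ is $\delta$-supercompact. Then there is a well-founded Boolean ultrapower $j:V\to M\of M[G]$ with critical point $\kappa$, whose critical sequence has supremum $\lambda<\delta$, such that $M[G]$ is closed under $\lt\delta$-sequences. In particular,
$$j(\lambda)=\lambda,\qquad j\image\lambda\in M[G]\qquad\text{and}\qquad V_{\lambda+2}\of V_\delta\of M[G].$$
\end{corollary}

\begin{proof}
Let $h$ be the ultrapower by a normal measure on $\kappa$. Then $h\image\delta\of\delta$, so the critical sequence of $h$ has supremum $\lambda<\delta$. Apply theorem \ref{T.Main} with $\theta=\lambda$.
\end{proof}

Woodin's theorem \cite[corollary 6]{HKP} states that if $j:V\to M$ is nontrivial, then $V$ is not a set-forcing extension of $M$. The corollary shows that a set-forcing extension of $M$ can nevertheless agree with $V$ far above the critical sequence. Pulling this back through $j$, we find that the universe is locally an ultrapower of one of its own forcing extensions.

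\begin{corollary}
Under the same hypotheses, let $\theta$ be inaccessible with $\kappa<\theta<\delta$. Then some set-forcing extension $V[g]$ has a normal measure on a cardinal below $\kappa$, by which the ultrapower of $V_\theta^{V[g]}$ is exactly $V_\theta^V$.
\end{corollary}

\begin{proof}
Let $\mu$ be a normal measure on $\kappa$, and let $j$ be a closed tower ultrapower agreeing on $V_{\theta+1}$ with the ultrapower by $\mu$. Then $j(\theta)=\theta$, and $V_\theta^M$ is the ultrapower by $\mu$ of $V_\theta=V_\theta^{M[G]}$. Since $\kappa<j(\kappa)$, the extension $M[G]$ shows that $M$ satisfies the desired assertion about $j(\kappa)$ and $j(\theta)$. The result follows by elementarity.
\end{proof}

Because theorem \ref{T.Construction} leaves the lower part of a hull unchanged, it can be applied repeatedly at higher and higher Woodin cardinals. This produces a single embedding that works for all sets at once.

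\begin{theorem}\label{T.Reinhardt}
Suppose that $\Omega$ is an inaccessible limit of Woodin cardinals and that $k:V\to N$ is a $\lt\Omega$-closed embedding with critical point $\kappa<\Omega$. Then there is an elementary embedding $j:V_\Omega\to\bar M$, with critical point $\kappa$, into a transitive $\bar M\of V_\Omega$, such that $V_\Omega$ is a union of set-forcing extensions of $\bar M$.
\end{theorem}

\begin{proof}
We define increasing sequences of ordinals $\theta_\xi<\Omega$ and of sets $S_\xi\of k(V_{\theta_\xi})$ of size less than $\Omega$, for $\xi<\Omega$. Begin with $\theta_0=\kappa+\omega$ and $S_0=\{\kappa\}$, and take suprema and unions at limits. Given $\theta_\xi$ and $S_\xi$, choose a Woodin cardinal $\delta_\xi<\Omega$ above $\theta_\xi$ and $|S_\xi|$. Apply theorem \ref{T.Construction} to obtain a set $T$, inducing a closed tower ultrapower $j_\xi:V\to M_\xi\of M_\xi[G_\xi]$ at $\delta_\xi$. Put $S_{\xi+1}=S_\xi\cup T$ and $\theta_{\xi+1}=\delta_\xi+\omega$. By clause (3) of that theorem, $\Hull(S_{\xi+1})=\Hull(T)$, and this hull has the same intersection with $k(V_{\theta_\xi})$ as does $\Hull(S_\xi)$.

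Let $H=\bigcup_{\xi<\Omega}\Hull(S_\xi)$, and let $j:V\to M$ be the induced factor. It has critical point $\kappa$, since $\kappa+1\of H$. By induction on the later stages,
$$H\cap k(V_{\theta_\xi})=\Hull(S_\xi)\cap k(V_{\theta_\xi})$$
for every $\xi$. This set has size less than $\Omega$ by lemma \ref{L.Hull}(1), so $j(\theta_\xi)<\Omega$. By lemma \ref{L.Hull}(2), the map $j$ is continuous at $\Omega$. Thus $j(\Omega)=\Omega$, and $j$ restricts to an elementary embedding of $V_\Omega$ into $\bar M=j(V_\Omega)\of V_\Omega$.

By lemma \ref{L.Hull}(3), the embeddings $j$ and $j_\xi$ agree on $V_{\theta_{\xi+1}+1}$. So $\bar M$ and $M_\xi$ have the same sets of rank less than $j(\delta_\xi)+\omega$. In particular, $G_\xi$ is $\bar M$-generic for $j(\P_{\delta_\xi})$, and $\bar M[G_\xi]\of V_\Omega$. Each bounded subset of $\delta_\xi$ belongs to $M_\xi[G_\xi]$, and has a nice name in $M_\xi$ of rank less than $j(\delta_\xi)+\omega$. It therefore belongs to $\bar M[G_\xi]$. These subsets code all the elements of $V_{\delta_\xi}$, so $V_{\delta_\xi}\of\bar M[G_\xi]$. Hence $V_\Omega=\bigcup_{\xi<\Omega}\bar M[G_\xi]$.
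\end{proof}

\begin{corollary}
If ZFC is consistent with an almost huge cardinal, or with an inaccessible limit of Woodin cardinals above a supercompact cardinal, then Kelley--Morse set theory with choice is consistent with the existence of a nontrivial elementary embedding $j:V\to M$ such that every set belongs to a set-forcing extension of $M$.
\end{corollary}

\begin{proof}
The second hypothesis immediately gives that of theorem \ref{T.Reinhardt}. For the first, let $k$ be an almost hugeness embedding with critical point $\kappa$, and let $\Omega=k(\kappa)$. Then $\Omega$ is inaccessible and $V_\Omega\of N$. As $\kappa$ is superstrong, it is a limit of Woodin cardinals, and hence so is $\Omega$. In either case the required model is $V_\Omega$, with all its subsets as classes.
\end{proof}

So the universe can be a union of set-forcing extensions of a proper elementary image of itself, although by Woodin's theorem it can never be a single one.

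\section{Limitations and questions}\label{S.Limits}

We finish by testing the hypotheses and conclusions of theorem \ref{T.Main}. The basic obstacle is that a forcing extension of the target must not be able to reconstruct the whole embedding.

\begin{lemma}\label{L.Ceiling}
Suppose that $j:V\to M$ is nontrivial, $\gamma$ is a limit ordinal, and $M$ is the hull of\/ $\bigcup_{\alpha<\gamma}j(V_\alpha)$. Then no set-forcing extension $M[G]\of V$ is closed under $|V_\gamma|$-sequences.
\end{lemma}

\begin{proof}
Otherwise $M[G]$ contains $V_\gamma$, the map $j\restrict V_\gamma$, and all functions from $V_\alpha$ to the ordinals, for $\alpha<\gamma$. Every ordinal has the form $j(f)(s)$ for such a function $f$ and some $s\in j(V_\alpha)$. Furthermore, $j(f)(s)\leq j(f')(s')$ exactly when $\seq{s,s'}\in j(\set{\seq{x,x'}\mid f(x)\leq f'(x')})$, and the set to which $j$ is applied here lies in $V_\gamma$. So $M[G]$ can compute $j\restrict\beta$ for every ordinal $\beta$. It therefore contains every set of ordinals $B=\set{\xi\mid j(\xi)\in j(B)}$, and so $M[G]=V$, contrary to Woodin's theorem.
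\end{proof}

Taking $\gamma=\delta$, we see that the nontrivial ultrapowers of theorem \ref{T.Construction} are not closed under $\delta$-sequences, so their closure is exactly as stated. The lemma also shows that the realization in theorem \ref{T.Main} is necessarily local.

\begin{theorem}\label{T.NotGlobal}
Suppose that $h:V\to M_0$ is nontrivial and that $\gamma$ is the supremum of a strictly increasing sequence $\seq{\gamma_n\mid n<\omega}$. If the sets $h\image V_{\gamma_n}$ belong to $M_0$ and have $M_0$ as their hull, then $h$ is not a Boolean ultrapower.
\end{theorem}

\begin{proof}
If it were, then $M_0[G]$ would be closed under $\omega$-sequences by theorem \ref{T.HS}(2), and so would contain $h\image V_\gamma$. Applying the image under $h$ of a bijection between $V_\gamma$ and $|V_\gamma|$, we get $h\image|V_\gamma|\in M_0[G]$. So $M_0[G]$ is closed under $|V_\gamma|$-sequences, contrary to lemma \ref{L.Ceiling}.
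\end{proof}

By lemma \ref{L.Complete}, such an $h$ is $\kappa$-complete if its critical point is at least $\kappa$. Under the hypotheses of theorem \ref{T.Main} there is always an example, namely the factor of $k$ induced by $\set{k\image V_{\kappa+n}\mid n<\omega}$. Another is the ultrapower by an $I_2$ extender. Here $V_\lambda\of M_0=\Hull(V_\lambda)$, where $\lambda$ is the supremum of the critical sequence $\seq{\kappa_n\mid n<\omega}$, and each $x\in V_{\kappa_n}$ is the image of $h(x)$ under the collapse of $h\image V_{\kappa_n}$.

The supercompact cardinal cannot simply be dropped. For the tower, theorem \ref{T.Exact} shows that a $\lt\delta$-closed embedding is needed. For arbitrary Boolean algebras we have the following, which adapts the use of an ``absolutely least'' measurable cardinal by Fuchs and Hamkins \cite{FH}.

\begin{theorem}
If there is a measurable cardinal, then in some set-forcing extension there is a measurable cardinal $\nu$ such that no Boolean ultrapower $j:V\to M\of M[G]$ with critical point $\nu$ is well-founded with $V_{\nu+2}\of M[G]$.
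\end{theorem}

\begin{proof}
Let $\nu$ be the least ordinal that is measurable in some set-forcing extension, and work in such an extension. No further set forcing makes a smaller cardinal measurable. If $j$ were a counterexample, then no set forcing over $M$ would make a cardinal below $j(\nu)$ measurable. But $\nu$ is measurable in $M[G]$.
\end{proof}

Since set forcing preserves all sufficiently large Woodin and supercompact cardinals, having such cardinals {\it above} the critical point is no substitute for having a supercompact cardinal at or below it.

We have not classified the embeddings that are equal to Boolean ultrapowers on all of $V$, and several other matters remain open.

\begin{questions}\
\begin{enumerate}
\item What is the consistency strength of a well-founded Boolean ultrapower with $j\image\lambda\in M[G]$, where $\lambda$ is the supremum of the critical sequence? Genericity iterations suggest that it may be close to that of one Woodin cardinal.
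\item Does some large cardinal axiom imply that there is a nontrivial embedding of $V$ itself, rather than of some $V_\Omega$, over whose target every set is generic?
\item If $\kappa$ is supercompact and there is a proper class of Woodin cardinals, does every embedding with critical point at least $\kappa$, whether $\kappa$-complete or not, agree on each $V_\theta$ with a Boolean ultrapower?
\end{enumerate}
\end{questions}

\begin{thebibliography}{HKP12}

\bibitem[BS17]{BS}
Yoav Ben Shalom.
\newblock On the Woodin construction of failure of GCH at a measurable cardinal.
\newblock arXiv:1706.08143, 2017.

\bibitem[Buk77]{Buk}
Lev Bukovsk\'y.
\newblock Iterated ultrapower and Prikry's forcing.
\newblock {\em Comment. Math. Univ. Carolinae}, 18:77--85, 1977.

\bibitem[EF19]{EF}
Monroe Eskew and Sy-David Friedman.
\newblock Embeddings into outer models.
\newblock arXiv:1905.06062, 2019.

\bibitem[Far10]{Far}
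Ilijas Farah.
\newblock The extender algebra and $\Sigma^2_1$-absoluteness.
\newblock arXiv:1005.4193, 2010.

\bibitem[FH17]{FH}
Gunter Fuchs and Joel David Hamkins.
\newblock Boolean ultrapowers, the Bukovsk\'y--Dehornoy phenomenon, and iterated ultrapowers.
\newblock arXiv:1707.06702, 2017.

\bibitem[FMS88]{FMS}
Matthew Foreman, Menachem Magidor, and Saharon Shelah.
\newblock Martin's maximum, saturated ideals, and non-regular ultrafilters. Part I.
\newblock {\em Ann. of Math.}, 127:1--47, 1988.

\bibitem[GK26]{GK}
Moti Gitik and Omer Keshet.
\newblock Building generics over ultrapowers by extenders.
\newblock arXiv:2612.42773, 2026.

\bibitem[Gol22]{Gol}
Gabriel Goldberg.
\newblock {\em The Ultrapower Axiom}.
\newblock De Gruyter, 2022.

\bibitem[HKP12]{HKP}
Joel David Hamkins, Greg Kirmayer, and Norman Lewis Perlmutter.
\newblock Generalizations of the Kunen inconsistency.
\newblock {\em Ann. Pure Appl. Logic}, 163:1872--1890, 2012.

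\bibitem[HS12]{HS}
Joel David Hamkins and Daniel Evan Seabold.
\newblock Well-founded Boolean ultrapowers as large cardinal embeddings.
\newblock arXiv:1206.6075, 2012.

\bibitem[Kan03]{Kan}
Akihiro Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem[Kun71]{Kun}
Kenneth Kunen.
\newblock Elementary embeddings and infinitary combinatorics.
\newblock {\em J. Symbolic Logic}, 36:407--413, 1971.

\bibitem[Lar04]{Lar}
Paul B. Larson.
\newblock {\em The Stationary Tower: Notes on a Course by W. Hugh Woodin}, volume 32 of {\em University Lecture Series}.
\newblock American Mathematical Society, 2004.

\bibitem[Pov26]{Pov}
Alejandro Poveda.
\newblock The failure of the Ultimate-L conjecture.
\newblock arXiv:2612.36019, 2026.

\bibitem[Sol74]{Sol}
Robert M. Solovay.
\newblock Strongly compact cardinals and the GCH.
\newblock In {\em Proceedings of the Tarski Symposium}, volume 25 of {\em Proc. Sympos. Pure Math.}, pages 365--372. American Mathematical Society, 1974.

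\end{thebibliography}

\end{document}
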